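\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{{\bf Dense Branching of the Solutions of\\ Higher Dimensional KdV Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the analytic continuation of arbitrary local holomorphic solutions of
the $d$-dimensional KdV equation. For $d\neq1,2$ we prove that every solution
which is not affine in $x$ is infinitely many-valued. Its logarithmic branch
points are dense in the whole complex $x$-plane, and it takes every value on a
dense set. This holds at all times outside a closed set of Hausdorff dimension
at most $1/3$. The proof covers every time-dependent damping which fails the
Painlev\'e test. We also give the consequences for reductions to ordinary
differential equations.
\end{abstract}

\clearpage

The Painlev\'e test \cite{wtc} is the usual first step in deciding whether a
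generalization of a soliton equation is still integrable. A negative outcome
shows that there are series solutions containing logarithms. It does not tell
us whether a given solution has such a singularity, and many equations which
fail the test do have interesting meromorphic solutions. One may therefore ask
which solutions of the spherical KdV equation and of its higher dimensional
analogues are really branched, and where their branch points lie. In this
letter we show that all solutions except an explicit elementary family are
branched, and that their branch points are everywhere dense.

The generalized KdV (GKdV) equation in $d$ dimensions is
\begin{equation}
u_t+6uu_x+u_{xxx}+h(t)u=0 \label{eq:gkdv}
\end{equation}
with $h=(d-1)/2t$. We allow $h$ to be any function holomorphic in a disc $D$ of
the complex $t$-plane, and put
\begin{equation}
\kappa=h'+2h^2 .
\end{equation}
For the GKdV equation $0\notin D$ and $\kappa=(d-1)(d-2)/2t^2$.

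Yu and Fukuyama \cite{yf} showed that the GKdV equation passes the test only
for $d=1,2$, and found a formal logarithmic term for the other values of $d$.
For general $h$ the condition is $\kappa\equiv0$, which is a form of Joshi's
condition for the variable coefficient KdV equation \cite{joshi}. The singular
solutions which we shall meet have the form
\begin{equation}
u=X^{-2}\,\Phi(X,X^6\log X,t),\qquad X=x-\xi(t), \label{eq:psi}
\end{equation}
where $\xi$ and $\Phi$ are holomorphic near $t_0$ and $(0,0,t_0)$, and
\begin{equation}
\Phi(0,0,t)=-2,\qquad \partial_2\Phi(0,0,t)=-\frac{\kappa(t)}{84}.
\label{eq:lead}
\end{equation}
Here $\partial_2$ is the derivative in the second argument.

Convergence of Painlev\'e expansions is known, both without logarithms
\cite{jp,js} and with them \cite{ks}. These theorems construct solutions from
data on the singular curve. The relation of such data to regular Cauchy data
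was raised as an open question in \cite{js}. There are also local results on
the prolongation of solutions under a growth condition \cite{kob}, and on
initial values for which the KdV equation has no holomorphic solution
\cite{jps}. The global problem is solved in the integrable case. Domrin
\cite{dom} proved that a KdV solution holomorphic in a bidisc extends
meromorphically to all complex $x$. This covers $d=2$ as well, through the
known substitution $u=x/12t+t^{-1}v(xt^{-1/2},-2t^{-1/2})$, where $v$ solves
the KdV equation \cite{hi}. For nonintegrable ordinary differential equations,
clustering of branch points was found by formal resummation of logarithmic
series and by numerical integration \cite{cgtw,flt}. We know of no earlier
theorem on the continuation of an arbitrary solution of Eq.~(\ref{eq:gkdv})
with $\kappa\not\equiv0$.

We say that a solution $u$ has a {\it psi-point} over $\xi(t_0)$ at time $t_0$
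if some analytic continuation of $x\mapsto u(x,t_0)$ is the restriction to
$t=t_0$ of a solution of the form (\ref{eq:psi}), (\ref{eq:lead}). Our result
is the following.

\medskip
\noindent{\bf Theorem.} {\it Let $\kappa\not\equiv0$. Let $u$ be a holomorphic
solution of Eq.~(\ref{eq:gkdv}) in $\{|x-x_0|<r_0\}\times D$ with
$u_{xx}\not\equiv0$. Then there is a relatively closed set $E\subset D$ of
Hausdorff dimension at most $1/3$ such that the following holds for every
$t_0\in D\setminus E$.
\begin{enumerate}
\item[(a)] The points over which $u$ has a psi-point at time $t_0$ are dense in
$\mathbb C$.
\item[(b)] Each psi-point is a branch point of infinite order. In particular
$u(\cdot,t_0)$ is infinitely many-valued.
\item[(c)] For every $u_0\in\mathbb C$, the points at which some holomorphic
branch of $u(\cdot,t_0)$ takes the value $u_0$ are dense in $\mathbb C$.
\end{enumerate}}

No growth or boundary condition is imposed. Since $E$ has length zero, the
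conclusion holds at almost every real time in $D$. The excluded solutions are
$u=u_1(t)x+u_2(t)$ with $u_j'+6u_1u_j+hu_j=0$, that is
\begin{equation}
u=\frac{e^{-H}(k_1x+k_2)}{k_3+6k_1\int e^{-H}dt},\qquad H'=h,
\label{eq:affine}
\end{equation}
with constants $k_j$. For the GKdV equation $e^{-H}=t^{(1-d)/2}$.

The proof is divided into seven steps. Steps 1--4 give a criterion for reaching
a psi-point. Steps 5 and 6 show that the given solution meets the criterion.
Step 7 produces a dense set of psi-points from a single one. We write
$D(t_0,\delta)$ for the disc $|t-t_0|<\delta$, and $C$ for constants which may
change from line to line.

\begin{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\item Change of variables

Put $w=-u/2$, so that $w_{xxx}=12ww_x-(w_t+hw)$. As in the proofs of the
Painlev\'e property of the first Painlev\'e equation (see \cite{hl}), we use
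approximate first integrals and the variable $w^{-1/2}$. The quantities
\begin{equation}
A=3w^2-\tfrac12w_{xx},\qquad B=w^3-Aw-\tfrac14w_x^2 \label{eq:AB}
\end{equation}
satisfy
\begin{equation}
A_x=\tfrac12(w_t+hw),\qquad B_x=-wA_x . \label{eq:ABx}
\end{equation}
Where $y=w_x\neq0$ we take $(w,t)$ as independent variables. Since
$w_t=-yx_t$, we get
\begin{equation}
x_w=\frac1y,\qquad A_w=-\frac{x_t}2+\frac{hw}{2y},\qquad B_w=-wA_w,
\label{eq:hod}
\end{equation}
with $y^2=4(w^3-Aw-B)$.

Conversely, the inverse function $w(x,t)$ of a solution of Eqs.~(\ref{eq:hod})
satisfies $w_{xx}=yy_w=6w^2-2A$. Hence
$w_{xxx}=12ww_x-2yA_w=12ww_x-w_t-hw$. Continuing a solution of
Eqs.~(\ref{eq:hod}) along a path in the $w$-plane, with $y\neq0$, therefore
continues $u(\cdot,t)$ along a path in the $x$-plane.

Near a singularity we put
\begin{equation}
w=s^{-2},\qquad q=As^4+Bs^6,\qquad \theta=s\,\partial_s .
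\end{equation}
The last of Eqs.~(\ref{eq:hod}) says that $\theta q=4As^4+6Bs^6$. Thus
$(\theta-6)q=-2As^4$, and Eqs.~(\ref{eq:hod}) are equivalent to
\begin{equation}
x_s=(1-q)^{-1/2},\qquad
(\theta-4)(\theta-6)q=f\equiv-2s^2x_t-hs^3x_s . \label{eq:H}
\end{equation}
We use this form only for $|q|\le1/2$. The sign of $s$ is chosen so that the
square root is the principal one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\item The logarithmic series

We need convergence which is uniform in $\zeta=s^6\log s$, so we give the
proof. It uses shrinking discs as in \cite{js}. Put $\ell=\log s$ and
\[
x=\sum_{n\ge0}x_ns^n,\qquad q=\sum_{n\ge2}q_ns^n,\qquad
(1-q)^{-1/2}=\sum_{n\ge0}p_ns^n .
\]
The constant term of $x$ is an arbitrary function $\xi(t)$, and the other
coefficients are polynomials in $\ell$. Eqs.~(\ref{eq:H}) become
\begin{gather}
(n+\partial_\ell)x_n=p_{n-1}, \label{eq:recx}\\
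(n-4+\partial_\ell)(n-6+\partial_\ell)q_n=-2\partial_tx_{n-2}-hp_{n-3},
\label{eq:recq}
\end{gather}
with $p_{-1}=0$. We find $x_1=1$, $x_2=0$, $x_3=-\xi'/24$, $x_4=-h/24$ and
\begin{equation}
\begin{gathered}
q_2=-\frac{\xi'}4,\qquad q_3=-\frac h3,\qquad q_4=c_4,\\
q_5=-\frac{\xi''}{12}-\frac{h\xi'}8,\qquad q_6=c_6+\frac{\kappa}{24}\,\ell ,
\end{gathered}
\end{equation}
where $c_4(t)$ and $c_6(t)$ are arbitrary. The remaining coefficients are
determined uniquely. By induction $q_n$, $p_n$ and $x_{n+1}$ have degree at
most $n/6$ in $\ell$. For $n\ge7$ the degree of $q_n$ is at most $(n-3)/6$.

Let $h,\xi,c_4,c_6$ be holomorphic near the closure of
$D(t_0,\delta+\gamma)$, where $\gamma>0$. For a polynomial in $\ell$, let
$\|\cdot\|_n$ be the sum of the suprema of its coefficients on
$D(t_0,\delta+\gamma/n)$. On polynomials of degree at most $(n-3)/6$ the norm
of $\partial_\ell$ is at most $(n-3)/6$. So $(n-j+\partial_\ell)^{-1}$ has norm
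at most $C/n$ there, for $n\ge7$ and $j=2,4,6$. Cauchy's estimate gives
$\|\partial_tx_{n-2}\|_n\le Cn^2\|x_{n-2}\|_{n-3}$. Eqs.~(\ref{eq:recx}) and
(\ref{eq:recq}) now yield
\[
\|q_n\|_n\le C\|p_{n-3}\|_{n-3}\qquad(n\ge7).
\]
Hence $\sum\|q_n\|_ns^n$ is majorized by the solution $\hat q$, with
$\hat q(0)=0$, of
\[
\hat q=\sum_{n=2}^6\|q_n\|_ns^n+Cs^3(1-\hat q)^{-1/2}.
\]
This solution is holomorphic at $s=0$ by the implicit function theorem. Since
$s^n\ell^k=s^{n-6k}\zeta^k$, we obtain a solution
\begin{equation}
q=Q(s,\zeta,t),\qquad x=\xi(t)+sP(s,\zeta,t), \label{eq:series}
\end{equation}
where $Q$ and $P$ are holomorphic and $|Q|<1/2$ for $|s|<r$, $|\zeta|<r^6$ and
$t\in D(t_0,\delta)$, with some $r>0$. We call it a {\it series solution}. The
degree bounds and Eq.~(\ref{eq:recx}) with $n=7$ give
\begin{equation}
Q(0,\zeta,t)=\frac{\kappa\zeta}{24},\qquad P(0,0,t)=1,\qquad
P_\zeta(0,0,t)=\frac{\kappa}{336}. \label{eq:Q0}
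\end{equation}

For $X=x-\xi$ we have $X=sP$ and $X^6\log X=P^6(\zeta+s^6\log P)$. The right
hand sides define a holomorphic map of $(s,\zeta)$ which is tangent to the
identity at the origin. Inverting it in $u=-2X^{-2}P^2$, we obtain
Eqs.~(\ref{eq:psi}) and (\ref{eq:lead}). The logarithmic coefficient agrees
with that of \cite{yf}.

The branches of Eq.~(\ref{eq:psi}) obtained after $j$ and $k$ turns around
$X=0$ differ by
\[
-\frac{2\pi i(j-k)\kappa}{84}X^4+o(X^4)
\]
as $X\to0$ along a ray. Thus a psi-point is a branch point of infinite order
whenever $\kappa(t_0)\neq0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\item Continuation along a path

We use twice the following variant of the abstract Cauchy--Kovalevskaya theorem
(compare \cite{ni}). Consider, for $0\le\sigma\le1$ and $Z\in\mathbb C^3$ with
the maximum norm,
\begin{equation}
Z(\sigma,T)=Z^0(\sigma,T)+\int_0^\sigma
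\bigl[F(\sigma,\tau,T,Z)+M(\sigma,\tau)Z_T\bigr]d\tau , \label{eq:volt}
\end{equation}
where $Z=Z(\tau,T)$ under the integral. Let the data be continuous, and
holomorphic in $|T|<1$, $|Z|<\lambda$. Assume
\[
F|_{Z=0}=0,\qquad |F|\le K,\qquad |Z^0|\le\eta,\qquad |M|\le\eta .
\]
{\it There are $\eta_0,C>0$, depending only on $K$ and $\lambda$, such that for
$\eta\le\eta_0$ Eq.~(\ref{eq:volt}) has a solution holomorphic in $|T|<1/2$
with $|Z|\le C\eta\le\lambda/2$.}

To prove this, expand $Z=\sum Z_k(\sigma)T^k$ with continuous coefficients and
put
\[
\|Z\|_\mu=\sum_{k\ge0}\sup_\sigma e^{-\mu\sigma}r(\sigma)^k|Z_k(\sigma)|,
\qquad r(\sigma)=\tfrac34e^{-\sigma/4}>\tfrac12 .
\]
For scalar functions $\|g_1g_2\|_\mu\le\|g_1\|_0\|g_2\|_\mu$. Also
$\|Z\|_0\le e^\mu\|Z\|_\mu$ and $\|Z^0\|_\mu\le4\eta$. Integration from $0$ to
$\sigma$ against a kernel bounded by $1$ multiplies the $k$-th term of the norm
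by at most $(\mu+k/4)^{-1}$. For $\mu\ge1$ the operator containing $M$
therefore has norm at most
\[
\eta\sup_k\frac{2(k+1)}{\mu+k/4}\le8\eta .
\]
The Taylor coefficient of $T^jZ^n$ in $F$ is bounded by $K\lambda^{-|n|}$. So
on the set $\|Z\|_0\le\lambda/2$ the term containing $F$ has Lipschitz constant
at most $K_1/\mu$, where
\[
K_1=4K\lambda^{-1}\sum_{n\in\mathbb N^3}|n|\,2^{1-|n|}.
\]
Take $\mu=\max(1,4K_1)$ and $\eta_0=\min(1/32,\lambda e^{-\mu}/16)$. Then the
right hand side of Eq.~(\ref{eq:volt}) maps the ball $\|Z\|_\mu\le8\eta$ into
itself and contracts it by the factor $1/2$. This proves the assertion.

In our applications Eq.~(\ref{eq:volt}) is an integrated form of a holomorphic
system $V_z=g_0(z,T,V)+g_1(z)V_T$ along a $C^1$ path $z(\sigma)$. The solution
is then an analytic continuation along the path. Indeed, for each $\sigma_0$
the classical Cauchy--Kovalevskaya theorem gives a local holomorphic solution
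with the same values at $z=z(\sigma_0)$. The difference $\Delta$ of the two
solutions along the path satisfies
$|\Delta|\le C|\int_{\sigma_0}^\sigma(|\Delta|+|\Delta_T|)d\tau|$. We iterate
this $n$ times, using Cauchy's estimate on equally spaced discs, and get
$|\Delta|\le C(Cn|\sigma-\sigma_0|)^n/n!$. Hence $\Delta=0$ near $\sigma_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\item A criterion for reaching a psi-point

{\it There is an absolute constant $\eta_1>0$ with the following property.
Suppose that a solution of Eqs.~(\ref{eq:H}) is holomorphic near
$\{s_0\}\times D(t_0,\delta)$, where $s_0\ne0$, and satisfies on this set
\begin{equation}
|q|,\quad|\theta q|,\quad|s_0^2x_t|,\quad|s_0^3h|,\quad|s_0|^3/\delta
\ \le\ \eta_1 . \label{eq:crit}
\end{equation}
Then for $t\in D(t_0,\delta/4)$ it continues along the segment from $s_0$
towards $0$, and for small $s$ it coincides with a series solution. Moreover
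$|\xi(t)-x(s_0,t)|\le2|s_0|$.}

Put $s=s_0S$, $t=t_0+\delta T$ and $x=x(s_0,t)+s_0(S-1+z)$. With
$G(v)=(v^6-v^4)/2$, Eqs.~(\ref{eq:H}) take the form
\begin{align*}
z&=\int_1^S\bigl[(1-q)^{-1/2}-1\bigr]d\tau,\\
q&=aS^4+bS^6+\int_1^SG(S/\tau)\,f\,\frac{d\tau}\tau,\\
f&=-2s_0^2x_t(s_0,t)\,\tau^2-\frac{2s_0^3}{\delta}\,\tau^2z_T
-s_0^3h\,\tau^3(1-q)^{-1/2}.
\end{align*}
Here $a=(6q-\theta q)/2$ and $b=(\theta q-4q)/2$ are taken at $s=s_0$. The
kernel $\tau G(S/\tau)$ is continuous and bounded on $0\le S\le\tau\le1$. So
step 3 applies with $\sigma=1-S$, $Z=(z,q,0)$, $\lambda=1/2$, an absolute
constant $K$ and $\eta=C\eta_1$. For small $\eta_1$ we obtain a bounded
solution with $|q|\le1/4$ on the whole segment, for $t\in D(t_0,\delta/2)$.
Since $|x_s|\le2$, the function $x$ tends uniformly to a holomorphic $\xi(t)$,
and $|\xi-x(s_0,t)|\le2|s_0|$.

It remains to identify this solution. Let $\tilde x,\tilde q,\tilde f$ belong
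to a series solution with the same $\xi$. Suppose that
\begin{equation}
|q-\tilde q|\le L|s|^m \label{eq:close}
\end{equation}
on a $t$-disc, for small $s$ on the segment, with $m\ge2$. Then
$|x_s-\tilde x_s|\le2L|s|^m$ and $|x-\tilde x|\le2L|s|^{m+1}/m$. After the
radius of the disc is reduced by $\gamma$, we have
\begin{equation}
|f-\tilde f|\le CL\Bigl(1+\frac1{m\gamma}\Bigr)|s|^{m+3}. \label{eq:df}
\end{equation}

By variation of constants, a solution of $(\theta-4)(\theta-6)g=O(|s|^k)$ with
$k\neq4,6$ has the form $g=e_4s^4+e_6s^6+O(|s|^k)$. The coefficients $e_4,e_6$
are holomorphic in $t$ when $g$ is. On a slightly smaller disc $f=O(|s|^2)$, so
Eq.~(\ref{eq:close}) holds with $m=2$. Eq.~(\ref{eq:df}) then gives
$q-\tilde q=e_4s^4+O(|s|^5)$. We replace $c_4$ by $c_4+e_4$ and have
Eq.~(\ref{eq:close}) with $m=5$. Repeating the argument and adjusting $c_6$, we
have it with $m=8$, say on $D(t_0,\delta/3)$.

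From now on the series solution is fixed. For $m\ge8$ the terms $e_4s^4$ and
$e_6s^6$ are absent, so
\[
q-\tilde q=\int_0^sG(s/\tau)(f-\tilde f)\frac{d\tau}\tau .
\]
We have $\int_0^1G(1/v)v^{m+2}dv=1/((m-1)(m-3))$. Thus Eq.~(\ref{eq:close})
holds with $m+3$ in place of $m$ and with the constant
\[
\frac{CL}{(m-1)(m-3)}\Bigl(1+\frac1{m\gamma}\Bigr).
\]
At the $j$-th stage, $j\ge1$, we take $m=5+3j$ and $\gamma=\delta/(24j^2)$. The
total loss of radius is less than $\delta/12$, and each stage multiplies $L$ by
a bounded factor. Hence $|q-\tilde q|\le C^j|s|^{5+3j}$ on $D(t_0,\delta/4)$
for all $j$. Therefore $q=\tilde q$ and $x=\tilde x$ for small $s$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\item A growth estimate

We return to the solution of the theorem and translate $x$ so that $x_0=0$. Fix
$1/3<\alpha\le1$ and a disc $D(t_0,\rho)$ with $\rho\le1$ whose closure lies in
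$D$. For $R>0$ put
\begin{equation}
\omega(x,t)=R-R\Bigl(\frac{|t-t_0|}{\rho}\Bigr)^{\alpha}-|x| .
\end{equation}
{\it If $w$ extends holomorphically to the domain $\omega>0$, then
\begin{equation}
|w|\le C(1+R)^3\,\omega^{-2} \label{eq:growth}
\end{equation}
there, with $C$ independent of $R$.}

Let $0<\nu<R$ and $\omega_\nu=\omega-\nu$. Let $m$ be the maximum of
$\omega_\nu^2|w|$ on the compact set $\omega_\nu\ge0$. Start from a point where
$\omega_\nu>0$. The weight decreases by at most one half of its value if we
move $x$ by at most $\omega_\nu/2$. Since $|t|^\alpha$ is subadditive, the same
is true if we move $t$ by at most $\rho(\omega_\nu/2R)^{1/\alpha}$. Cauchy's
estimates therefore give
\begin{equation}
|w_{xx}|\le32m\,\omega_\nu^{-4},\qquad
|w_t+hw|\le CmR^{1/\alpha}\omega_\nu^{-2-1/\alpha}. \label{eq:cauchy}
\end{equation}
The functions $A(0,t)$ and $B(0,t)$ are bounded on $D(t_0,\rho)$. We integrate
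Eq.~(\ref{eq:ABx}) along the segment from $0$ to $x$ and use $\omega_\nu\le R$.
This gives
\[
|A|\le C+CmR^{1/\alpha}\omega_\nu^{-1-1/\alpha}\le C+CmR^3\omega_\nu^{-4}.
\]
Now $3w^2=A+w_{xx}/2$. At a point where the maximum is attained we obtain
\[
3m^2\le CR^4+CmR^3+16m .
\]
Hence $m\le C(1+R)^3$. Letting $\nu\to0$ proves Eq.~(\ref{eq:growth}).

For fixed $R$, integration of both of Eqs.~(\ref{eq:ABx}), with the help of
Eqs.~(\ref{eq:growth}) and (\ref{eq:cauchy}), also gives
\begin{equation}
A=O(\omega^{-1-1/\alpha}),\qquad B=O(\omega^{-3-1/\alpha}). \label{eq:small}
\end{equation}
Since $\alpha>1/3$, these are $o(\omega^{-4})$ and $o(\omega^{-6})$ as
$\omega\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\item The first psi-point

Let $R(t)$ be the supremum of those $r$ for which $w$ extends holomorphically
to the product of $\{|x|<r\}$ and some neighbourhood of $t$. By the theorem of
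Hartogs \cite{ha}, the function $-\log R(t)$ is either identically $-\infty$ or
subharmonic in $D$. So there are two cases.

\begin{enumerate}

\item Case of $R(t)\equiv\infty$

Eq.~(\ref{eq:growth}) holds for all $t_0$ and $R$. It gives $|w(x,t_0)|\le CR$
for $|x|\le R/2$ and $R\ge1$. Thus $u_{xx}\equiv0$, which we have excluded.

\item Case of $R(t)\not\equiv\infty$

On a disc $D'$ with closure in $D$ we have the Riesz decomposition \cite{ra}
\[
-\log R(t)=\int\log|t-t'|\,d\mu(t')+\mbox{a harmonic function},
\]
with a finite positive measure $\mu$. For $1/3<\alpha\le1$ put
\[
I_\alpha(t)=\int|t-t'|^{-\alpha}d\mu(t'),\qquad
E_\alpha=\{t\in D':I_\alpha(t)=\infty\}.
\]
The Borel set $E_\alpha$ has Hausdorff dimension at most $\alpha$. Otherwise,
by Frostman's lemma \cite{ma}, it carries a probability measure which gives
mass at most $Cr^{\alpha'}$ to discs of radius $r$, for some $\alpha'>\alpha$.
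By Fubini's theorem $I_\alpha$ is integrable for that measure, which is
impossible.

Let $t_0\in D'\setminus E_\alpha$. Then $R=R(t_0)$ is finite. From
$\log(1+v)\le v^\alpha/\alpha$ we get, for $t$ near $t_0$,
\begin{align*}
\log\frac{R}{R(t)}&\le C|t-t_0|
+\int\log\Bigl(1+\frac{|t-t_0|}{|t_0-t'|}\Bigr)d\mu(t')\\
&\le C|t-t_0|^\alpha .
\end{align*}
Hence $R(t)\ge R-CR|t-t_0|^\alpha$. So step 5 applies with this $R$ and a small
$\rho$.

\end{enumerate}

We show that the criterion (\ref{eq:crit}) is met at such a time $t_0$. For
small $\epsilon>0$ take a point $x_\epsilon$ on the circle $|x|=R-\epsilon$,
and put
\[
\delta=\rho\Bigl(\frac{\epsilon}{4R}\Bigr)^{1/\alpha},\qquad
W(X,T)=\epsilon^2w(x_\epsilon+\epsilon X,\,t_0+\delta T).
\]
Note that $\epsilon^3/\delta\to0$ as $\epsilon\to0$. For $|X|<1/2$, $|T|<1$ we
have $\omega>\epsilon/4$. By Eqs.~(\ref{eq:growth}), (\ref{eq:small}) and
(\ref{eq:AB}), the function $W$ is bounded there and
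\begin{equation}
W_{XX}=6W^2+o(1),\qquad W_X^2=4W^3+o(1), \label{eq:limit}
\end{equation}
uniformly in the choice of $x_\epsilon$.

Suppose that $W(0,0)\to0$ uniformly in $x_\epsilon$. Then $W_X(0,0)$ and
$W_{XX}(0,0)$ also tend to zero. The classical Cauchy--Kovalevskaya theorem
gives an absolute constant $0<c<1$ such that
\[
V_{XXX}=12VV_X-\eta\,(V_T+g(T)V)
\]
has a holomorphic solution for $|X|,|T|<c$, whenever $\eta$, $g$ and the Cauchy
data at $X=0$ are bounded by $1$ for $|T|<1$. We apply it to
\[
V=k^{-2}W(X/k,\tau T),\qquad k=\frac c3,\qquad
\eta=\frac{\epsilon^3}{k^3\tau\delta},\qquad g=\tau\delta h .
\]
The Cauchy data of $W$ are uniformly bounded for $|T|<1$ and tend to zero at
$T=0$. So the required bounds hold for a small fixed $\tau$ and all small
$\epsilon$. Thus $w$ extends to $|x-x_\epsilon|<3\epsilon$,
$|t-t_0|<c\tau\delta$ for every $x_\epsilon$. These extensions are compatible.
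Indeed, if two of the $x$-discs meet, both contain the midpoint of their
centres, where $w$ is already defined. It follows that
$R(t_0)\ge R+2\epsilon$, a contradiction.

Hence, along a sequence $\epsilon\to0$ and for suitable $x_\epsilon$, the
functions $W$ converge locally uniformly to a limit whose value $W_0$ at the
origin is not zero. By Eq.~(\ref{eq:limit}) the $X$-derivative of the limit at
the origin is not zero either. So the inverse functions $X(W,T)$ exist and are
uniformly bounded in a fixed bidisc around $(W_0,0)$.

Take $s_0$ with $s_0^2=\epsilon^2/W_0$. At $s=s_0$ and for
$|t-t_0|<c'\delta$, with a fixed $c'>0$, we have $x_t=O(\epsilon/\delta)$. Thus
$s_0^2x_t=O(\epsilon^3/\delta)\to0$. Also $q\to0$ and $\theta q\to0$ by
Eq.~(\ref{eq:small}). So Eq.~(\ref{eq:crit}), with $c'\delta$ in place of
$\delta$, holds for small $\epsilon$. By step 4 there is a series solution to
which $u(\cdot,t)$ continues for all $t$ near $t_0$.

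Let $D\setminus E$ be the set of all $t_0$ which have this last property and
satisfy $\kappa(t_0)\neq0$. It is open. We have shown that
$E\cap D'\subset E_\alpha\cup\{\kappa=0\}$ for every $D'$ and every
$\alpha\in(1/3,1]$. The zeros of $\kappa$ are isolated. Therefore $E$ has
Hausdorff dimension at most $1/3$. Together with step 2 this proves (b).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\item Density

Let $t_0\notin E$, and consider the series solution (\ref{eq:series}) reached
by $u$. We first wind many times around its singularity. The idea that the
leading logarithmic terms then sum to an elliptic function comes from
\cite{cgtw,flt}. Its periods tend to zero, so to cover a fixed distance in $x$
we must control the solution over an unbounded number of periods.

Choose $0<\nu<r^6$ so small that $\beta(t)=i\nu\kappa(t)/24$ satisfies
$0<|\beta|\le\eta_1/12$ near $t_0$. For a large integer $N$ put
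\[
\epsilon=\Bigl(\frac{\nu}{2\pi N}\Bigr)^{1/6},
\]
and continue along $s=\epsilon e^{i\varphi}$, $0\le\varphi\le2\pi N$. On this
path $|\zeta|\le\nu+o(1)$, so we stay in the domain of convergence. At its end
$\zeta=i\nu+o(1)$. Here and below $o(1)$ refers to $N\to\infty$ and is uniform
in $t$.

On functions of $(s,\zeta)$ the operator $\theta$ acts as
$s\partial_s+(6\zeta+s^6)\partial_\zeta$. So Eq.~(\ref{eq:Q0}) gives
$q=\beta+o(1)$ and $\theta q=6\beta+o(1)$ at the end of the path. In the
variables
\[
W=\epsilon^2w,\qquad Y=\epsilon^3y,\qquad a=\epsilon^4A,\qquad b=\epsilon^6B
\]
we have arrived at $W=1$, $Y=-2(1-a-b)^{1/2}$, with
\begin{equation}
x=\xi+o(1),\qquad a=o(1),\qquad b=\beta+o(1). \label{eq:start}
\end{equation}
In these variables $Y^2=4(W^3-aW-b)$, and Eqs.~(\ref{eq:hod}) read
\begin{equation}
x_W=\frac\epsilon Y,\qquad
a_W=-\frac{\epsilon^2x_t}2+\frac{\epsilon^3hW}{2Y},\qquad b_W=-Wa_W .
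\label{eq:slow}
\end{equation}

Consider the elliptic curve $Y_*^2=4(W^3-\beta(t))$ with the base point $W=1$,
$Y_*=-2(1-\beta)^{1/2}$. For $t=t_0$ choose loops $\Gamma_1,\Gamma_2$ at the
base point which form a homology basis. Choose also a path $\Gamma_0$ from the
base point to a point with $W=0$. All three are to avoid $Y_*=0$ and
$W=\infty$. Fix $\delta>0$ so small that everything above holds on
$D(t_0,2\delta)$, and that on this disc and on the three paths
\[
|\beta(t)-\beta(t_0)|\le\tfrac14|W^3-\beta(t_0)| .
\]
The same paths in the $W$-plane then serve for all these $t$. Along them
\begin{equation}
Y=Y_*\Bigl(1-\frac{aW+b-\beta}{W^3-\beta}\Bigr)^{1/2} \label{eq:Y}
\end{equation}
is holomorphic and bounded away from zero when $|a|$ and $|b-\beta|$ are less
than a fixed $\lambda>0$. By homogeneity the periods satisfy
\[
\Omega_j(t)=\oint_{\Gamma_j}\frac{dW}{Y_*}
=\Omega_j(t_0)\Bigl(\frac{\kappa(t)}{\kappa(t_0)}\Bigr)^{-1/6},\qquad j=1,2 .
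\]
They are linearly independent over $\mathbb R$.

Let $c\in\mathbb C$ be arbitrary. Choose integers $n_1,n_2=O(1/\epsilon)$ with
\[
\epsilon\bigl(n_1\Omega_1(t_0)+n_2\Omega_2(t_0)\bigr)\to c .
\]
Parametrize $\Gamma=\Gamma_1^{n_1}\Gamma_2^{n_2}$ by a $C^1$ function
$W(\sigma)$, $0\le\sigma\le1$, with $|\dot W|\le C/\epsilon$. The dot denotes
$\partial_\sigma$. Put
\[
x_*(\sigma,t)=\xi(t)+\epsilon\int_0^\sigma\frac{\dot W}{Y_*}\,d\tau,\qquad
Z=(x-x_*,\ a,\ b-\beta).
\]
The function $x_*$ is bounded on $D(t_0,2\delta)$ uniformly in $N$. Hence so is
$\partial_tx_*$ on $D(t_0,\delta)$. Eqs.~(\ref{eq:slow}) become
\begin{align*}
\dot Z_1&=\epsilon\dot W\Bigl(\frac1Y-\frac1{Y_*}\Bigr),\\
\dot Z_2&=\frac{\epsilon\dot W}2\Bigl(-\epsilon\,\partial_tZ_1
-\epsilon\,\partial_tx_*+\frac{\epsilon^2hW}{Y}\Bigr),\\
\dot Z_3&=-W\dot Z_2 .
\end{align*}

The factor $\epsilon\dot W$ is bounded. After integration and the substitution
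$t=t_0+\delta T$, this is Eq.~(\ref{eq:volt}) with $K$ and $\lambda$
independent of $N$, and with $M=O(\epsilon)$. The term $Z^0$ consists of the
initial value, which is $o(1)$ by Eq.~(\ref{eq:start}), and of the integral of
the right hand sides at $Z=0$, which is $O(\epsilon)$. By step 3 the solution
continues along the whole of $\Gamma$ for large $N$, with $Z=o(1)$ on
$D(t_0,\delta/2)$.

At the end of $\Gamma$ we are again at $s=\epsilon$. By Eq.~(\ref{eq:Y}) the
square root is again the principal one. There
\begin{gather*}
x=\xi(t)+c\Bigl(\frac{\kappa(t)}{\kappa(t_0)}\Bigr)^{-1/6}+o(1),\\
q=a+b=\beta+o(1),\qquad \theta q=4a+6b=6\beta+o(1).
\end{gather*}
In particular $x_t$ is bounded on $D(t_0,\delta/4)$. So the criterion
(\ref{eq:crit}) holds on this disc, with $s_0=\epsilon$, for large $N$. Step 4
gives a new series solution which is a continuation of $u$. Its singular curve
$x=\xi_N(t)$ satisfies
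\begin{equation}
\xi_N(t)\longrightarrow\xi(t)+c\Bigl(\frac{\kappa(t)}{\kappa(t_0)}\Bigr)^{-1/6}
\label{eq:curves}
\end{equation}
uniformly on $D(t_0,\delta/16)$. Since $c$ is arbitrary, this proves (a).

For (c), we append to $\Gamma$ the path $\Gamma_0$ and then the segment from
$W=0$ to $W=-\epsilon^2u_0/2$. On this segment $W^3-\beta$ stays away from zero
for large $N$. The added path has bounded length, so it changes $x_*$ by
$O(\epsilon)$, and step 3 applies as before. At the end point $u=u_0$, and
$x=\xi(t_0)+c+o(1)$ for $t=t_0$. This branch of $u$ is holomorphic there
because $x_W\neq0$. This proves (c) and completes the proof of the theorem.

\end{enumerate}

Combining the theorem with Domrin's result, we obtain a dichotomy for the GKdV
equation. For $d=1,2$ every local holomorphic solution is meromorphic in the
whole $x$-plane. For any other $d$, a local holomorphic solution which is
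finitely many-valued in $x$, even if only for a set of times of dimension
greater than $1/3$, belongs to the family (\ref{eq:affine}). For the spherical
KdV equation this family is
\begin{equation}
u=\frac{k_1x+k_2}{t\,(k_3+6k_1\log t)} .
\end{equation}
By Eq.~(\ref{eq:curves}), the branch curves of every other solution accumulate,
locally in $t$, on all the curves $x=\xi(t)+ct^{1/3}$, $c\in\mathbb C$.

In particular, for $d\neq1,2$ there is no solution outside
Eq.~(\ref{eq:affine}) which is algebraic or elliptic in $x$. Nor is there one
of Hirota's form $u=2(\log\phi)_{xx}$ with $\phi$ entire in $x$, which includes
every multisoliton ansatz built from exponentials or Airy functions of linear
functions of $x$. The power law expression for $\phi$ obtained in \cite{yf}
from one consequence of the bilinear equations is branched over at most one
point of the $x$-plane. So it does not give a non-affine solution for $d\ge3$
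either.

We turn next to the Ablowitz--Ramani--Segur test \cite{ars}, which asks whether
the reductions to ordinary differential equations have the Painlev\'e property.
This question was left undecided in \cite{yf}. Since the theorem concerns all
solutions, the reductions need not be listed. Let $d\neq1,2$, and consider any
solution of the form
\[
u=g_0(x,t)+g_1(x,t)\,U(z),\qquad z=z_1(t)x+z_0(t).
\]
We assume that the coefficients are holomorphic, that $g_0,g_1$ are entire in
$x$, and that $z_1$ and $g_1$ do not vanish identically. If $u$ is not affine
in $x$, the theorem at a suitable fixed time shows that $U=(u-g_0)/g_1$ has
branch points of infinite order over a dense subset of the $z$-plane. Thus $U$
cannot solve an equation with the Painlev\'e property and isolated fixed
singularities. For example, $u=t^{-2/3}U(xt^{-1/3})$ gives
\begin{equation}
U'''+6UU'-\frac z3U'+\frac{3d-7}6U=0 .
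\end{equation}
For $d\neq1,2$, every solution of this equation with $U''\not\equiv0$ has a
dense set of logarithmic branch points.

We have not proved that the exceptional set $E$ is empty. The exponent $1/3$ is
the limit of the argument in step 6, which finds a psi-point for
$\kappa\equiv0$ as well. Indeed, the KdV solution $u=2(\log(x^3+12t))_{xx}$ has
three poles which collide at the rate $|t|^{1/3}$, and $u(x,0)=-6/x^2$ has no
psi-point. Whether there are times at which (a)--(c) fail for $d\ge3$ remains
open. Our theorem settles nonintegrability in the sense of Painlev\'e, solution
by solution. It makes no statement about Lax pairs or higher symmetries.

\end{document}
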